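# Stable isochronal synchronization of face-to-face chaotic lasers without self-feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two identical semiconductor lasers coupled face to face through a single delay are generally held unable to synchronize their chaos at zero lag, and the standard remedy is to add self-feedback. We prove that the Lang–Kobayashi equations need no such addition. For every linewidth enhancement factor $\alpha\ge3$, every pump above threshold and every sufficiently large ratio of carrier to photon lifetime, an open set of coupling parameters gives an asymptotically stable isochronal attractor with positive topological entropy. Diverting half of the coupling into self-feedback leaves this set invariant but makes it transversally unstable.

---

Delayed optical injection can drive a semiconductor laser into chaos, and two lasers that inject light into each other can lock their chaotic outputs. Isochronal locking, in which neither laser leads, is of particular interest for two-way communication. In the simplest symmetric arrangement, two lasers face to face, experiments and simulations find a leader and a laggard instead [1,2].

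Klein *et al.* [3] obtained isochronal synchronization by giving each laser a self-feedback loop. They demonstrated its stability experimentally and numerically, without a proof. Later schemes replaced the loops by a relay [4] or by a second coupling delay [5], and Ref. [5] states that a single mutual delay cannot suffice. The large-delay theory of the master stability function [6–8] agrees. It predicts that synchronization is most stable when the self-feedback rate $\kappa$ equals the coupling rate $\sigma$, and that chaos cannot synchronize at $\kappa=0$. Face-to-face lasers do have synchronized stationary states at short delay [9], and zero-lag oscillations have been reported in simulations near a phase-flip transition [10]. We know of no earlier proof of stable isochronal chaos in this arrangement.

Here we give such a proof, with no self-feedback, no relay and one delay. We use the Lang–Kobayashi equations [11] without spontaneous emission, with time $\tilde t$ in units of the photon lifetime:

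$$
\begin{aligned}
\frac{dE_j}{d\tilde t}&=(1+i\alpha)n_jE_j+e^{i\phi}\left[\kappa E_j(\tilde t-\tau_c)+\sigma E_{\bar\jmath}(\tilde t-\tau_c)\right],\\
T\frac{dn_j}{d\tilde t}&=P-n_j-(1+2n_j)|E_j|^2 .
\end{aligned}\tag{1}
$$

The index $j$ is $A$ or $B$, and $\bar\jmath$ is the other laser. $P$ is the pump above threshold and $T$ is the ratio of carrier to photon lifetime. On the isochronal manifold $E_A=E_B$, $n_A=n_B$, the motion depends on the two rates only through $\kappa+\sigma$.

**Theorem.** *Let $\alpha\ge3$ and $P>0$. For every sufficiently large $T$ there is a nonempty open set of $(\sigma,\phi,\tau_c)$ for which Eq. (1) with $\kappa=0$ has a compact invariant set $\mathcal A$ in the isochronal manifold, with the following properties.*

*(i) $\mathcal A$ is asymptotically stable in the phase space of both lasers. For all initial histories near $\mathcal A$, the error $|E_A-E_B|+|n_A-n_B|$ decays exponentially.*

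*(ii) The motion on $\mathcal A$ has positive topological entropy. On a compact invariant subset, a return map has the full shift on two symbols as a factor.*

*(iii) If the rates $(0,\sigma)$ are replaced by $(\sigma/2,\sigma/2)$, every orbit in $\mathcal A$ has a positive transverse Lyapunov exponent.*

The lasers emit irregular trains of short pulses. The delay grows as $T^{2/3}$, so it spans arbitrarily many small-signal relaxation periods, but it is only about half the pulse spacing. The theorem therefore lies outside the limit treated in Refs. [6–8], and it shows that their criterion does not extend to all delays.

The result has limits. The coupling is exponentially small in $T^{1/3}$, the parameter window is narrow, and we give no numerical threshold for $T$. Chaos is meant in the sense of (ii), which does not exclude stable periodic orbits inside $\mathcal A$.

We now turn to the derivation. We reduce Eq. (1) to a pulse-to-pulse map, find a transversally stable chaotic window of that map, and carry the window back to Eq. (1). Reducing spiking lasers to maps is the method of Grigorieva and Kashchenko [12]. We also use the Toda energy of a laser [13] and the standard rescaling near a homoclinic tangency [14].

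Fix $d>0$, $0<\eta\le0.1$ and a complex $\nu_0\neq0$. Put $b=6Pd/(1+2P)$ and $a=b/(2P)$, so that $a+b=3d$. Define the small parameter $h$ by $T=2P/(b^2h^3)$, and set

$$
t=bh^2\tilde t,\qquad n_j=\tfrac12bhy_j,\qquad E_j=\sqrt{P/h}\,F_j,\qquad \tau=bh^2\tau_c=1+\eta,
$$

$$
(\kappa+\sigma)e^{i\phi}=bh\nu,\qquad \nu=\nu_0e^{(1+i\alpha)(\eta^2-1)/(4h)},\qquad \chi=\frac{\sigma}{\kappa+\sigma}.
$$

Equation (1) becomes

$$
\begin{aligned}
h\dot F_j&=\tfrac12(1+i\alpha)y_jF_j+\nu\left[(1-\chi)F_j(t-\tau)+\chi F_{\bar\jmath}(t-\tau)\right],\\
h\dot y_j&=h-ah^2y_j-(1+bhy_j)|F_j|^2 .
\end{aligned}\tag{2}
$$

If the terms containing $\nu$ and $|F|^2$ are dropped, the solution is

$$
y=Y(t-m),\qquad F=\exp\left\{(1+i\alpha)\left[\frac{X(t-m)-\frac12}{2h}+u\right]+i\psi\right\},\tag{3}
$$

where $Y(s)=(1-e^{-ahs})/(ah)$ and $X(s)=\int_0^sY=s^2/2-ahs^3/6+O(h^2)$. Between pulses we use Eq. (3) to define coordinates $(m,u,\psi)$. They give the time of the intensity minimum, its level, and a phase.

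**Lemma 1.** *There is a nonzero multiple $w_0$ of $\nu_0$, with a factor independent of $h$, for which the following holds. Let $\mathcal K\subset\mathbb R$ be a compact set on which $w(u)=w_0e^{-(1+i\alpha)(1+\eta)u}\ne-1$, and let $\rho>0$ be small. Suppose that at $t=\frac12$ the lasers have coordinates $(h\mu_j,u_j,\psi_j)$, with both triples $(\mu_j,u_j,\psi_j)$ within $\rho$ of $(0,u,0)$ for some $u\in\mathcal K$. Suppose that the scaled histories $\Phi_j=e^{1/(8h)}F_j|_{[t-\tau,t]}$ have supremum norm at most $\frac12$.*

*Then at any time $t_1\in[2.45,2.55]$ the coordinates $(2+h\hat\mu_j,\hat u_j,\hat\psi_j)$ and scaled histories $\hat\Phi_j$ are*

$$
\begin{aligned}
\hat u_j&=u_j+d+\ln|1+w_j|, &\quad \hat\mu_j&=\mu_j-4u_j+2\ln2-2d,\\
\hat\psi_j&=\psi_j+\arg(1+w_j)-\alpha\ln|1+w_j|, &\quad \hat\Phi_j&=0,
\end{aligned}\tag{4}
$$

*up to an error that tends to zero with $h$ in the $C^1$ norm. Here $w_j=(1-\chi)w_{jj}+\chi w_{j\bar\jmath}$ and*

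$$
w_{jl}=w_0\exp\left\{-(1+i\alpha)\left[u_j+\eta(2u_j-u_l)-\tfrac{\eta}{2}(\mu_j-\mu_l)\right]+i(\psi_l-\psi_j)\right\}.
$$

*The convergence is uniform in $t_1$ and locally uniform in $(\nu_0,\eta)$.*

*Proof.* Treat the conjugate field as an independent unknown $\tilde F$, and read $|F|^2$ as $F\tilde F$. Let $(\mu_j,u_j,\psi_j)$ range over complex neighborhoods of radius $2\rho$, and let the scaled histories range over unit balls, as inputs independent of the state at $t=\frac12$. The equations are polynomial, so the solution depends holomorphically on these data. By Cauchy's estimate it suffices to bound the error itself on this complex domain. The estimates for $\tilde F$ are those for $F$ with $i$ replaced by $-i$.

Put $L=(\ln h)^2$, and call a quantity negligible if it is smaller than every power of $h$. Each a priori bound used below is recovered with a strict margin, so it holds throughout its interval by continuation.

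Until $t=\frac12+\tau$ the delayed term comes from the history and is $O(e^{(\eta^2-1)/(4h)-1/(8h)})$. The field is at least a constant times $e^{-1/(4h)}$, so the ratio is negligible. Writing $F=e^{(1+i\alpha)x/2+i\psi}$, we have $h\dot x=y$ and $\dot\psi=0$ up to negligible terms until the first pulse is over. On $[\frac12,1-hL]$, Eq. (3) gives $|e^x|\le Ce^{-L}$. The coordinates are therefore constant there up to negligible errors.

For the pulse, put $t=1+h\xi$ with $|\xi|\le L$. Then $x_\xi=y$ up to negligible terms, and $y_\xi=-e^x+O(h)$. At $\xi=-L$, Eq. (3) gives
$$x=\xi-\mu_j+2u_j-a/6+O(hL^2),\qquad y=1+O(hL).$$
The matching solution of $x_{\xi\xi}=-e^x$ is $x_0(\xi-\xi_j)$, where

$$
x_0(\xi)=\ln\left(\tfrac12\,\mathrm{sech}^2\tfrac{\xi}{2}\right),\qquad \xi_j=\mu_j-2u_j+\tfrac a6+\ln2 .
$$

For small $\rho$ we have $|\mathrm{Im}\,\xi_j|\le1$. While the difference $D=x-x_0(\xi-\xi_j)$ is at most 1 in modulus,

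$$
|D(\xi)|\le ChL^2+C\int_{-L}^{\xi}(\xi-\zeta)e^{-|\zeta|}|D(\zeta)|\,d\zeta .
$$

Let $\xi_+=\max(\xi,0)$. Since $\xi-\zeta\le(1+\xi_+)(1+|\zeta|)$, Gronwall's inequality bounds $|D|/(1+\xi_+)$ by $ChL^2$. Hence

$$
x=x_0(\xi-\xi_j)+O(hL^3),\qquad y=-\tanh\tfrac{\xi-\xi_j}{2}+O(hL^2).\tag{5}
$$

Let $(2+h\mu_j^+,u_j^+,\psi_j^+)$ be the coordinates at $\xi=L$. Then $\psi_j^+-\psi_j$ is negligible, and the value of $y$ gives $\mu_j^+=O(L^2)$. The energy $H=y^2/2+e^x-hx$ obeys $\dot H=-ahy^2-by^2e^x$ up to negligible terms. By Eq. (5) it changes across the pulse by $-2bh/3+O(h^2L^3)$. At the two ends, Eq. (3) gives

$$
H=\tfrac12-2hu-\tfrac13ah(t-m)^3+O(h^2),
$$

with $t-m=1+O(hL)$ on entry and $t-m=-1+O(hL^2)$ on exit. Thus $u_j^+=u_j+d+O(hL^4)$. Equating the values of $x$ in Eqs. (3) and (5) at $\xi=L$ then gives

$$
\mu_j^+=\xi_j+\ln2-\tfrac a6-2u_j^++O(hL^4)=\mu_j-4u_j+2\ln2-2d+O(hL^4).
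$$

On $[1+hL,2.55]$ write $F_j=G_jF_j^0$, where $F_j^0$ is Eq. (3) with the new coordinates. While $G_j$ and $\tilde G_j$ are bounded, the intensity is negligible and $y_j$ follows Eq. (3). Up to negligible terms, $G_j-1$ is then the time integral of the delayed term divided by $hF_j^0$. The part coming from the history is negligible, as before. For the rest, put $t=1+\tau+h\xi$. We have

$$
|F_l(1+h\xi)|\le Ce^{-|\xi|/2+h\xi^2/4},\qquad
|F_j^0(t)|\ge C^{-1}|\nu|\,e^{\eta\xi/2+h\xi^2/4}.
$$

The integrand in $\xi$ is therefore at most $Ce^{-(1-\eta)|\xi|/2}$. The assumed bound on $G_l$ enters only for $\xi>L$, whose contribution is negligible, so $G_j$ does stay bounded.

On $|\xi|\le L$ we insert Eq. (5), expand $X$ about $\eta$, and shift the contour by $\xi_l$. The integral of $\nu F_l/F_j^0$ over $\xi$ becomes

$$
\nu_0S\exp\left\{(1+i\alpha)\left[\tfrac\eta2(\mu_j^+-\xi_l)-u_j^++\tfrac{a\eta^3}{12}\right]+i(\psi_l-\psi_j)\right\}+O(hL^4),
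$$

where, with $\omega=(1+i\alpha)/2$,

$$
S=\int_{-\infty}^{\infty}e^{\omega(x_0(\xi)-\eta\xi)}d\xi=2^\omega\,\frac{\Gamma(\omega-\eta\omega)\,\Gamma(\omega+\eta\omega)}{\Gamma(2\omega)}\ne0 .
$$

Substituting $\mu_j^+$, $u_j^+$ and $\xi_l$ gives $w_{jl}$ and defines $w_0$. Hence $G_j(t_1)=1+w_j+O(hL^4)$, which is bounded away from zero for small $\rho$. Comparison with Eq. (3) gives the first three equations of (4).

Finally, $[t_1-\tau,t_1]\subset[1.35,2.55]$. On this interval $|F_j|\le Ce^{((t-2)^2-1)/(4h)}\le e^{-1/(7h)}$, so $\hat\Phi_j\to0$. ∎

Next we linearize the map (4) about a synchronized state. Let $U,M,\Psi$ be the differences of $u,\mu,\psi$ between $A$ and $B$, and define

$$
\theta=\chi\eta M,\qquad Z=(1+i\alpha)\left[\theta-(1+\eta+2\chi\eta)U\right]-2i\chi\Psi,\qquad p=\frac{w}{1+w}.
$$

To first order $Z=\ln(w_A/w_B)$. Therefore
$$\hat U=U+\mathrm{Re}(pZ),\qquad \hat\Psi=\Psi+\mathrm{Im}[(1-i\alpha)pZ],\qquad \hat M=M-4U.$$
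In the new variables,

$$
\begin{aligned}
\hat Z&=(1-2\chi p)Z+(2\chi-1)(1+i\alpha)\,\mathrm{Re}(pZ)+O(\eta)(|Z|+|\theta|),\\
\hat\theta&=\theta-\frac{4\chi\eta}{1+\eta+2\chi\eta}\,(\theta-\mathrm{Re}\,Z).
\end{aligned}\tag{6}
$$

For face-to-face coupling ($\chi=1$) and $\eta\to0$, the synchronized motion and its transverse perturbations are governed by

$$
f(u)=u+d+\ln\left|1+w_0e^{-(1+i\alpha)u}\right|,\qquad B(u)Z=(1-2p)Z+(1+i\alpha)\,\mathrm{Re}(pZ).
$$

As a real $2\times2$ matrix, $B$ has

$$
\mathrm{tr}\,B=2-3\,\mathrm{Re}\,p-\alpha\,\mathrm{Im}\,p,\qquad \det B=\mathrm{tr}\,B-1+2|p|^2 .\tag{7}
$$

**Lemma 2.** *For every $\alpha\ge3$ there are $d>0$, $w_0\neq0$, an integer $N$, a compact interval $J$ and disjoint compact intervals $I_\pm\subset J$ such that:*

*(a) $f^N$ is smooth on $J$ and maps $J$ into its interior;*

*(b) $f^{2N}$ sends the two endpoints of each of $I_\pm$ strictly to opposite sides of the convex hull of $I_+\cup I_-$;*

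*(c) $\|B(f^{N-1}(u))\cdots B(u)\|\le\frac14$ for all $u\in J$.*

*Proof.* Let $\beta=\arctan(3/\alpha)\le\pi/4$. For $R\ge R_1=2\cos\beta$ choose $w_0=-e^{-i\beta}/R$ and $d=-\ln|1+w_0|$, which is positive. With $r=Re^u$ and $\gamma=\beta+\alpha u$,

$$
f(u)=\tfrac12\ln\frac{1-2r\cos\gamma+r^2}{1-2R\cos\beta+R^2}.
$$

The fixed point $u=0$ repels, since $f'(0)=(R^2+2R\cos\beta)/(R^2-2R\cos\beta+1)>1$. There $p=1/(1-Re^{i\beta})$, and Eq. (7) gives

$$
\mathrm{tr}\,B=2-3|p|^2,\qquad \det B=1-|p|^2 .
$$

For $R>R_1$ we have $0<|p|<1$, so $0<\det B<1$ and $|\mathrm{tr}\,B|<1+\det B$. The spectral radius of $B(0)$ is thus below one. We look for a homoclinic tangency of this transversally stable fixed point.

The sign of $f'$ is that of $q=r-\cos\gamma+\alpha\sin\gamma$, and $(e^{-u}q)'=(1+\alpha^2)e^{-u}\cos\gamma$. A degenerate critical point must have $\cos\gamma=0$ and $\sin\gamma=-1$, and $f$ increases through such a point.

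On $-\pi/2\le\gamma\le\beta$ the function $f$ is smooth, because at $\gamma=0$ we have $r\ge\sqrt2e^{-\pi/12}>1$. For $R<R_2=\alpha e^{(\beta+\pi/2)/\alpha}$, the function $q$ changes sign exactly once on this interval. So $f$ has exactly one critical point $c<0$ there, a nondegenerate minimum.

The derivative of $f(u)-u$ has the sign of $r(\cos\gamma+\alpha\sin\gamma)-1$, which is increasing on the same interval. Hence $f(c)<c$ implies $f(u)<u$ on $[c,0)$. In that case every point of $(f(c),0)$ has a backward orbit in $(c,0)$ that converges to 0.

Let $Q(R)$ be the maximum of $f$ on $[\min(c,f(c)),c]$. It is continuous on $[R_1,R_2)$. As $R\to R_2$, the angle $\gamma$ at $c$ tends to $-\pi/2$, where $|1+w|>1$. So near $R_2$ we have $f(c)>c$ and $Q=f(c)<0$.

At $R=R_1$ consider $u_1=-3\beta/\alpha$. There $\gamma=-2\beta$ and

$$
r=2\cos\beta\,e^{-\beta\tan\beta}>2\cos\beta\,(1-\tan^2\beta)\ge2\cos2\beta .
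$$

Thus $f(u_1)>0$, and so $u_1<c$. Put $v=e^{-\beta/\alpha}$. Since $\beta>1/\alpha$, we have $\cos\beta\le e^{-\beta^2/2}\le v^{1/2}$, and hence $2v\cos\beta\le1+v^3$. Therefore

$$
f(c)\le f(-\beta/\alpha)=\ln(2v\cos\beta-1)\le3\ln v=u_1 .
$$

This proves $Q(R_1)>0$.

Let $R_*>R_1$ be the largest zero of $Q$. At $R_*$ we have $f(c)<c$, and one of three cases occurs.

1. $f(c')=0$ at some $c'\in(f(c),c)$. This is a local maximum, hence nondegenerate. We vary $R=R_*+s$, follow $c'$, and set $j=1$, $k=2$.
2. $f^2(c)=0$ and $f'(f(c))<0$. We vary $R=R_*+s$, follow $c$, and set $j=2$, $k=2$.
3. $f^2(c)=0$ and $f'(f(c))=0$. Since $f\le0$ just to the right of $f(c)$, that point is a nondegenerate maximum. We replace $f$ by $f-s$, which lowers $d$ at fixed $w_0$, keep $c$, and set $j=2$, $k=4$.

Call the resulting family $f_s$, its fixed point $o_s$, the multiplier $\lambda_s>1$, and the chosen critical point $c_s$. In each case there is $A>0$ such that, as $s\to0^+$ and $x\to0$,

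$$
f_s^j(c_s+x)-o_s=-e(s)-(A+o(1))x^k+O(e(s)x^2),\tag{8}
$$

where $e$ is continuous, $e(0)=0$ and $e(s)>0$ for $s>0$. In the first two cases positivity follows from $Q<0$ for $R>R_*$. In the third, $e(s)=s\lambda_0/(\lambda_0-1)+O(s^2)$, and the coefficients of $x^2$ and $x^3$ are $O(s)$.

Let $z$ be the Koenigs coordinate at $o_s$, defined by $z(o_s)=0$, $z'(o_s)=1$ and $z\circ f_s=\lambda_sz$. Extend it along the increasing branch of $f_s$. It depends continuously on $s$, with $z(c_s)<0$ and $z'(c_s)>0$. The function $z(f_s^j(c_s+x))$ again has the form (8), with a new $e$ asymptotic to the old one. For large $N$ define $\ell>0$ and choose $s$ by

$$
A\lambda_s^{N-j}\ell^{k-1}=1.9\,z'(c_s),\qquad -\lambda_s^{N-j}e(s)-z(c_s)=z'(c_s)\,\ell .
$$

In the second equation the left side exceeds the right at $s=0$, and it tends to $-\infty$ with $N$ at every fixed small $s>0$. So there are solutions $s_N\to0$. For these, $\lambda_s^{N-j}e(s)$ is bounded and $\ell\to0$. Equation (8) then yields

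$$
\frac{f_s^N(c_s+\ell\zeta)-c_s}{\ell}\longrightarrow g(\zeta)=1-1.9\,\zeta^k
$$

uniformly for $|\zeta|\le1.01$.

For both $k=2$ and $k=4$, the map $g$ sends $[-1.01,1.01]$ into $[-0.98,1]$. With $\zeta_0=1.9^{-1/k}<0.86$ we have $g^2(\pm\zeta_0)=1$ and $g^2(\pm0.05)<-0.88$. Take for $J$ and $I_\pm$ the images of $[-1.01,1.01]$ and $\pm[0.05,\zeta_0]$ under $\zeta\mapsto c_s+\ell\zeta$. Then (a) and (b) hold for large $N$.

There is a norm in which $\|B\|\le\varrho<1$ for $u$ near 0 and $s$ small. The coordinate $z$ is multiplied by $\lambda_s$ at each step after the first $j$, and ends near $z(c_s)$. So all but a bounded number of the $N$ iterates lie in this neighborhood, and the others stay away from $w=-1$. The product in (c) is therefore $O(\varrho^N)$. ∎

*Proof of the theorem.* Fix the data of Lemma 2, and let $\mathcal K$ be a small compact neighborhood of the first $N$ iterates of $J$. We choose $\eta$, then a radius $\delta$, and finally $h$.

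Properties (a) and (b) persist for small $\eta$. For $\chi=1$, property (c) and Eq. (6) give, after $N$ steps,

$$
|Z_N|\le(\tfrac14+C\eta)|Z|+C\eta|\theta|,\qquad |\theta_N|\le(1-4N\eta+C\eta^2)|\theta|+C\eta|Z| .
$$

Measure the difference $\Delta$ between the lasers by

$$
\|\Delta\|=|\theta|+\sqrt\eta\,|Z|+\|\Phi_A-\Phi_B\|_\infty .
$$

For small fixed $\eta>0$, the $N$-step linearization of (4) contracts this norm by the factor $1-2N\eta$.

Take as Poincaré section the states with $t-(m_A+m_B)/2=\frac12$. After a common shift of time and phase, Lemma 1 applies to states in the section that are close to synchrony. The next crossing occurs at some $t_1\in[2.45,2.55]$. It is transversal, because $\dot y_j$ is close to 1 there. Let $\Pi$ be the $N$th return map, let $\bar u=(u_A+u_B)/2$, and let $\mathcal D$ be the part of the section where

$$
\bar u\in J,\qquad\|\Delta\|\le\delta,\qquad\|\Phi_j\|_\infty\le\tfrac12 .
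$$

For fixed $t_1$, the evolution commutes with exchanging the lasers. Apply the mean value theorem on the segment between a state and its exchanged copy. By Lemma 1, one step multiplies $\Delta$ by the transverse linearization of (4) at $\bar u$, plus an operator of norm $O(\|\Delta\|)+o(1)$. So for small $\delta$, and then small $h$,

$$
\|\Delta\circ\Pi\|\le(1-N\eta)\|\Delta\|,\qquad \bar u\circ\Pi=f^N(\bar u)+O(\eta)+O(\delta)+o(1)\tag{9}
$$

on $\mathcal D$, and the new scaled histories are $o(1)$. Thus $\Pi$ maps $\mathcal D$ into its interior with a uniform margin.

The map $\Pi$ is continuous. It is also compact, since the returned histories have bounded derivatives. Hence $\bigcap_k\overline{\Pi^k(\mathcal D)}$ is a compact, invariant, asymptotically stable set [15]. By Eq. (9) it lies in the isochronal manifold. Let $\mathcal A$ be the union of the orbits through it. Transversality and Lipschitz dependence between crossings carry asymptotic stability, and the exponential decay of $\Delta$, over to continuous time. This proves (i).

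For (ii), start from a path of synchronized states in $\mathcal D$ along which $u$ runs through $J$. Constant histories will do, since $|F(\frac12)|=O(e^{-3/(16h)})$. By (b) and Eq. (9), whenever $u$ crosses $I_+$ or $I_-$ along such a path, the image under $\Pi^2$ crosses both intervals. Nested subpaths therefore give an orbit of $\Pi^2$ for every prescribed sequence of visits to $I_\pm$. Choose a sequence that contains every finite word infinitely often. The $\omega$-limit set of its orbit lies in $\mathcal A$ and realizes every sequence. Since $I_\pm$ are disjoint and closed, the itinerary is a continuous factor map onto the full shift.

For (iii), put $\chi=\frac12$. In the limit $\eta\to0$, Eq. (6) reads $\hat Z=Z/(1+w)$ and $\hat\theta=\theta$. By the definition of $f$, over $n$ steps $|Z|$ is multiplied by

$$
\exp\left[nd+u-f^n(u)\right].
$$

Fix a multiple $n$ of $N$ for which this is at least 4 on $J$. This can be done before $\eta$ is chosen. For small $\eta$ and $h$, the $n$-step transverse derivative is close to the map that multiplies $Z$ by a number of modulus at least 4, fixes $\theta$, and annihilates the histories. It therefore preserves the cone $|\theta|+\|\Phi_A-\Phi_B\|_\infty\le|Z|$ and at least doubles $|Z|$ in it. The transverse exponent is thus positive on every orbit in $\mathcal A$.

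All estimates are uniform for $(w_0,\eta)$ near the chosen values. At fixed $T$, this neighborhood corresponds to an open set of $(\sigma,\phi,\tau_c)$. ∎

The mechanism has a simple physical reading. Each pulse reaches the other laser while that laser is dark, and interferes with its residual field. On average the interference must be destructive, because only a deeper minimum, followed by a stronger pulse, can offset the carrier damping. When $\kappa=\sigma$, both lasers receive the same signal, and subtracting a common field magnifies their relative difference. When $\kappa=0$, the received signal carries the phase difference of the lasers, and amplitude–phase coupling turns it into a restoring force. Arrival slightly after the intensity minimum ($\eta>0$) pulls the pulse times together.

In conclusion, the face-to-face Lang–Kobayashi system with one delay has a stable isochronal attractor with positive topological entropy. Self-feedback is therefore not a necessary condition for isochronal chaos synchronization, and in this regime matching it to the coupling destroys stability. Whether the window survives spontaneous emission at the lifetime ratios of actual diodes remains open.

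---

[1] T. Heil, I. Fischer, W. Elsässer, J. Mulet, and C. R. Mirasso, Phys. Rev. Lett. **86**, 795 (2001).

[2] J. Mulet, C. Mirasso, T. Heil, and I. Fischer, J. Opt. B **6**, 97 (2004).

[3] E. Klein, N. Gross, M. Rosenbluh, W. Kinzel, L. Khaykovich, and I. Kanter, Phys. Rev. E **73**, 066214 (2006); arXiv:cond-mat/0511648.

[4] I. Fischer *et al.*, Phys. Rev. Lett. **97**, 123902 (2006).

[5] A. Englert *et al.*, Phys. Rev. Lett. **104**, 114102 (2010).

[6] V. Flunkert, S. Yanchuk, T. Dahms, and E. Schöll, Phys. Rev. Lett. **105**, 254101 (2010).

[7] S. Heiligenthal *et al.*, Phys. Rev. Lett. **107**, 234102 (2011).

[8] V. Flunkert and E. Schöll, New J. Phys. **14**, 033039 (2012).

[9] S. Yanchuk, K. R. Schneider, and L. Recke, Phys. Rev. E **69**, 056221 (2004).

[10] P. Kumar, arXiv:1308.2313 (2013).

[11] R. Lang and K. Kobayashi, IEEE J. Quantum Electron. **16**, 347 (1980).

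[12] E. V. Grigorieva and S. A. Kashchenko, Regul. Chaotic Dyn. **15**, 319 (2010); *Asymptotic Representation of Relaxation Oscillations in Lasers* (Birkhäuser, 2017).

[13] G. L. Oppo and A. Politi, Z. Phys. B **59**, 111 (1985).

[14] J. Palis and F. Takens, *Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations* (Cambridge University Press, 1993).

[15] J. K. Hale, *Asymptotic Behavior of Dissipative Systems* (American Mathematical Society, 1988), Chap. 2.
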